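# Hankel determinants for a perturbed Laguerre weight: Painlevé asymptotics uniform in the parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hankel determinants of the weight $(x+t)^\lambda x^\alpha e^{-x}$ on $(0,\infty)$. For $\alpha\ge\delta$, $\alpha+\lambda\ge-1+\delta$ and all $t>0$, we approximate them by a Painlevé III tau function times an explicit correction. The relative error is $O(\min(1+|\lambda|,n)^{4/3}n^{-2})$, with a constant depending only on $\delta$. It is thus $O(n^{-2})$ for bounded $\lambda$, and $O(n^{-2/3})$ however $t,\alpha,\lambda$ grow with $n$. We also treat the leading coefficients and the diagonal recurrence coefficients of the orthogonal polynomials. The proof compares two Painlevé equations by the maximum principle.

## 1. Introduction and statement of results

Let
$$D_n(t)=\det\Big(\int_0^\infty x^{i+k}w(x,t)\,dx\Big)_{i,k=0}^{n-1},\qquad w(x,t)=(x+t)^\lambda x^\alpha e^{-x},$$
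where $t>0$, $\alpha>0$ and $\nu:=\alpha+\lambda>-1$. The case $\lambda=0$ is trivial and is excluded. At $t=0$ one has $D_n(0)=\prod_{k<n}k!\,\Gamma(k+\nu+1)$.

The monic orthogonal polynomials $\pi_n$ have squared norms $h_n=\gamma_n^{-2}=D_{n+1}/D_n$ and satisfy $x\pi_n=\pi_{n+1}+\alpha_n\pi_n+\beta_n\pi_{n-1}$. We write $\langle f\rangle=h_n^{-1}\int f\pi_n^2w\,dx$ and
$$R_n=\lambda\langle (x+t)^{-1}\rangle,\qquad H_n=t\frac{d}{dt}\log D_n,\qquad K=2n+1+\nu .$$
A dot denotes $d/d\tau$, where $\tau=\log t$.

Up to normalization, $D_n$ is the moment generating function of the mutual information of a multi-antenna channel. Chen and McKay [5] characterized it by Painlevé V and gave a Coulomb fluid approximation. The double scaling limit with $4nt$ fixed leads to Painlevé III; see [3], and [13] for several factors $(x+t_k)^{\lambda_k}$.

For fixed $\alpha,\lambda$ and bounded $t$, Chen, Chen and Fan [4] used Riemann–Hilbert analysis to obtain
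$$\log\frac{D_n(t)}{D_n(0)}=\big(1+O(n^{-1/2})\big)\log\mathcal T(4nt),\tag{1.1}$$
with $\mathcal T$ defined below. Since $\log \mathcal T(4nt)$ has order $\sqrt{nt}$, this determines $D_n(t)$ at fixed $t$ only up to a bounded factor.

Min and Wu [12] give expansions for fixed $t,\alpha,\lambda$. The regime $\lambda\asymp n$ was studied at leading order by Kazakopoulos et al. [10], who found a third-order phase transition for square channels. For the related hard edge gap probabilities, $O(n^{-2})$ rates and full expansions are known at fixed parameters [1, 7, 11].

Each of these results concerns one scaling regime. We prove a single formula, with relative error tending to zero, in which $t$, $\alpha$ and $\lambda$ are all unbounded. We know of no earlier result of this kind for $D_n$.

### 1.1 Main results

Fix $\delta\in(0,1)$ and assume
$$\alpha\ge\delta,\qquad \nu\ge-1+\delta,\qquad t>0.\tag{1.2}$$
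Put $t_c=K-\sqrt{K^2-\lambda^2}$ if $\lambda>1/\delta$, and $t_c=0$ otherwise. Define
$$\hat K=K-t_c,\qquad \hat\lambda=\lambda\sqrt{1-t_c^2/\lambda^2},\qquad \hat\nu=\alpha+\hat\lambda,\qquad s=2\hat Kt,$$
and the potentials
$$W=\frac{\alpha^2}{2(1-R)}+\frac{\lambda^2}{2R}+KtR+\frac{t^2}{2}R(1-R),\qquad \hat W=\frac{\alpha^2}{2(1-R)}+\frac{\hat\lambda^2}{2R}+\frac s2R .$$
The function $R_n$ satisfies
$$\ddot R=\frac{(1-2R)\dot R^2}{2R(1-R)}+R(1-R)\,W_R .\tag{1.3}$$

We show in Section 3 that for fixed exponents the limit $\mathcal R(s;\alpha,\lambda)=\lim_{n\to\infty}R_n(s/2K)$ exists. The function $\hat R=\mathcal R(s;\alpha,\hat\lambda)$ solves (1.3) with $\hat W$ in place of $W$. In the variable $\hat R/(\hat R-1)$ this is the degenerate Painlevé V equation of [4], which is equivalent to Painlevé III. For $\hat\nu>0$ the solution satisfies $\hat R\to\hat\lambda/\hat\nu$ as $s\to0$ and $\sqrt s\,\hat R\to\hat\lambda$ as $s\to\infty$. Set
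$$\sigma(s)=\frac14\int_0^s\mathcal R(s';\alpha,\hat\lambda)\,ds',\qquad \mathcal T(s)=\exp\int_0^s\sigma(s')\frac{ds'}{s'} .$$
In the notation of [4], $\mathcal R=-2r'$ and $\sigma=(1-4\nu^2-8r)/16$ when $t_c=0$.

The correction is built from two algebraic functions of $t$:

- $R_0$ is the unique root of $W_R=0$ with $\lambda/R\ge t+\alpha/(1-R)>t$;
- $\hat R_0$ is the unique root of $\hat W_R=0$ with $\hat\lambda/R\ge\alpha/(1-R)>0$.

Put
$$\mathcal E=W(R_0)-\frac{\dot R_0^2}{2R_0(1-R_0)}-\frac{\nu^2}2 ,$$
and define $\hat{\mathcal E}$ in the same way from $\hat W,\hat R_0,\hat\nu$. Finally, let
$$\Phi(t)=-\frac{\lambda t}2+\frac12\int_0^t\big[\mathcal E-\hat{\mathcal E}-t'(R_0-\hat R_0)\big]\frac{dt'}{t'},\qquad M=\min(1+|\lambda|,n),\qquad\varepsilon_n=\frac{M^{4/3}}{n^2}.$$

**Theorem 1.** *Assume (1.2) and $n\ge n_0(\delta)$. Then*
$$D_n(t)=D_n(0)\,\mathcal T(s)\exp\Big[-\frac{\sigma(s)}{\hat K}+\Phi(t)+O(\varepsilon_n)\Big],$$
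*where the implied constant depends only on $\delta$. In particular the error is always $O(n^{-2/3})$.*

**Theorem 2.** *Under the same assumptions, and with the same uniformity,*
$$R_n(t)=R_0\,\frac{\hat R}{\hat R_0}\big(1+O(\varepsilon_n)\big),\qquad \alpha_n(t)=K-tR_0\,\frac{\hat R}{\hat R_0}\big(1+O(\varepsilon_n)\big),$$
$$\gamma_n(t)=\gamma_n(0)\exp\Big[-\frac{\sigma(s)}{\hat K}-\frac12\int_0^t(R_0-\hat R_0)\,dt'+O(\varepsilon_n)\Big].$$

Every fixed pair $(\alpha,\lambda)$ allowed in [4] satisfies (1.2), with $t_c=0$, for some $\delta$. In that setting we obtain the following refinement of (1.1).

**Corollary 1.** *Fix $\alpha>0$ and $\lambda>-1-\alpha$, and let $s=2Kt$. Uniformly for bounded $t$,*
$$\log\frac{D_n(t)}{D_n(0)}=\log\mathcal T(s)-\frac{\sigma(s)}K-\frac{\lambda t}2+O\Big(\frac{1+s^{3/2}}{n^2}\Big).$$

For large exponents the Painlevé function can be dropped.

**Corollary 2.** *If $\theta=\min(\alpha,\nu)\ge1$, then for all $n\ge1$ and $t>0$, with an absolute constant,*
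$$\log\frac{D_n(t)}{D_n(0)}=-\frac{\lambda t}2+\frac12\int_0^t(\mathcal E-t'R_0)\frac{dt'}{t'}+O\Big(\frac{\log(2+\theta)}{\theta}\Big).$$

**Remark 1.** The range (1.2) contains the hard-to-soft edge transition (cf. [2]), which occurs near $t=t_c$ when $\lambda\to\infty$ with $\alpha$ bounded. The effective parameters $\hat K,\hat\lambda$ make the two equations match there. The range also contains the limit $\alpha\to\infty$ with $\nu$ and $\alpha t$ fixed, in which $w$ tends to the singular weight $x^\nu e^{-x-\alpha t/x}$ of [16].

The exponent $2/3$ is the usual soft edge rate [6], but we do not prove that it is optimal. We also do not prove uniformity as $\alpha\to0$ or $\nu\to-1$.

**Remark 2.** The mechanical form of Painlevé V used below is classical [15]. Comparison arguments for Painlevé-type boundary value problems appear in [8, 9]. Matching with a model equation at a turning point follows the Langer–Olver method for linear equations [14].

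Section 2 collects identities for finite $n$. Section 3 estimates and compares the two Painlevé solutions. Theorem 1 is proved in Section 4, and the remaining statements in Section 5.

## 2. Orthogonal polynomials and the Painlevé V equation

We use one result of Chen and McKay [5], recalled in [4, Theorem 2]: the function $y=R_n/(R_n-1)$ satisfies
$$y''=\frac{3y-1}{2y(y-1)}y'^2-\frac{y'}t+\frac{(y-1)^2}{2t^2}\Big(\alpha^2y-\frac{\lambda^2}y\Big)+\frac{Ky}t-\frac{y(y+1)}{2(y-1)} .$$
Written for $R_n$, this is (1.3).

**Lemma 1.** *Let $E_n=W(R_n)-\dot R_n^2/(2R_n(1-R_n))$.*

(a) $\lambda/R_n\ge t+\alpha/(1-R_n)>t$.

(b) *As $t\to\infty$, $tR_n\to\lambda$. As $t\to0$, $tR_n\to0$; moreover $R_n\to\lambda/\nu$ if $\nu>0$, and $R_n\to-\infty$ if $\nu\le0$.*

(c) *One has $\frac d{dt}\log h_n=R_n$, $\alpha_n=K-tR_n$, and*
$$2H_n=E_n-tR_n-\lambda t-\frac{\nu^2}2,\qquad E_n=\frac{\nu^2}2+\int_0^t\big[KR_n+t'R_n(1-R_n)\big]dt'.\tag{2.1}$$

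*Proof.* Integration by parts gives $1-R_n=\alpha\langle1/x\rangle$. Jensen's inequality for the concave function $y\mapsto y/(1+ty)$, applied to $y=1/x$, gives (a).

Differentiating $h_n$ gives $(\log h_n)'=R_n$, so $H_{n+1}-H_n=tR_n$. Write $\pi_n=x^n+\mathsf p_nx^{n-1}+\cdots$. Rescaling $x\to tx$ in Heine's integral for $D_n$ gives $H_n=n(n+\nu)+\mathsf p_n$. Hence $\alpha_n=\mathsf p_n-\mathsf p_{n+1}=K-tR_n$, and $H_n\to0$ as $t\to0$. Part (b) follows by dominated convergence and, for $\nu\le0$, by Fatou's lemma.

Differentiating $\int\pi_n\pi_{n-1}w=0$ gives
$$H_n'=-\frac{\lambda}{h_{n-1}}\int\frac{\pi_n\pi_{n-1}w}{x+t}\,dx .$$
Integrate the three-term recurrence against $\lambda\pi_nw/(h_n(x+t))$. The result is $H_n'+H_{n+1}'=-\lambda+(t+\alpha_n)R_n$. By (1.3), $\dot E_n=KtR_n+t^2R_n(1-R_n)$. Therefore $E_n-\lambda t-H_n-H_{n+1}$ is constant.

To find the constant, note that $tR_n$ and $H_n$ are smooth in $1/t$ up to $1/t=0$, where they equal $\lambda$ and $n\lambda$. Thus $E_n-\lambda t\to\frac12(\alpha^2-\lambda^2)+K\lambda$, and the constant is $\nu^2/2$. This proves (2.1). ∎

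## 3. Maximum principle analysis

Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\delta$. We call the equation with potential $W$ *problem V*, and the one with potential $\hat W$ *problem III*. Quantities of problem III carry hats.

In Sections 3.1 and 3.2 we treat both problems together and omit the hats. We put $j=1$ for problem V and $j=0$ for problem III.

### 3.1 Normal form

Let $v=1-R$, $p=\lambda/R$, $r=\alpha/v$ and $S=p^2-r^2$. Then
$$G:=2W_R=-S+2Kt+jt^2(1-2R).$$
Call $R$ *admissible* if $r>0$ and $p\ge r+jt$. Since $pR+rv=\nu$, admissibility implies $p\ge\nu$, and also $r\le\nu$ when $\lambda>0$.

Introduce a variable $u$ and functions $g,F$ by
$$\begin{aligned}\lambda>0:&\quad R=e^u/(1+e^u),&&g=Rv,&&F=G;\\ \lambda<0:&\quad R=-q,\ \ q=e^u,&&g=R/v,&&F=vG.\end{aligned}$$
The function $k=g_u/g$ is decreasing, with $|k|,|k_u|\le1$. Equation (1.3) becomes
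$$\mathcal A[u]:=2\ddot u+k(u)\dot u^2=F(u),\tag{3.1}$$
and $E=W-\frac12g\dot u^2$, $2W_u=gF$. In the variable $\phi=\int|g|^{1/2}du$ it reads $\ddot\phi=\frac12|g|^{1/2}F$.

Differentiation gives
$$F_u=\begin{cases}2v(p^2-jt^2R)+2Rr^2,&\lambda>0,\\ 2p^2+qS+2Ktq+jt^2q(3+4q),&\lambda<0.\end{cases}\tag{3.2}$$
The admissible $u$ form an interval unbounded below, on which $F_u>0$. At its lower end $F\to-\infty$, and at its upper end $G$ tends to $2t(K-j\nu)>0$. So $F$ has exactly one admissible zero $u_0$, which corresponds to $R_0$. A subscript $0$ denotes evaluation at $u_0$.

### 3.2 The algebraic approximation

For $j=1$, let $a<b$ be the roots of $x^2-2(K-tR_0)x+r_0^2$. They are positive, because $p_0>r_0+t$ and $G_0=0$ reads $p_0^2=(a+t)(b+t)$. Put
$$A=a+tv_0,\quad B=b+tv_0,\quad \omega^2=AB,\quad X=t/A,\quad Y=t/B .$$
For $j=0$, put $\omega^2=r_0^2+sv_0$, $X=s/\omega^2$ and $Y=0$. These are the limits of the previous quantities as $K\to\infty$ at fixed $s=2Kt$, so the identities below need only be checked for $j=1$.

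We have $0\le Y<X<1/v_0$ and
$$p_0^2=\omega^2(1+R_0X)(1+R_0Y),\quad r_0^2=\omega^2(1-v_0X)(1-v_0Y),\quad F_u(u_0)=2\omega^2,\tag{3.3}$$
$$W(R)-W(R_0)=\frac{\omega^2(R-R_0)^2}{2Rv}\big(1-X(R-R_0)\big)\big(1-Y(R-R_0)\big).\tag{3.4}$$
To check (3.4), multiply by $2Rv$. Both sides become quartics with leading coefficient $t^2$, a double zero at $R_0$, and the values $\lambda^2,\alpha^2$ at $R=0,1$.

Since $\partial_\tau G=t(A+B)$ at $R_0$, we get $\dot R_0=-\frac12R_0v_0(X+Y)$. Differentiating $a+b=2(K-tR_0)$ and $ab=\alpha^2/v_0^2$ gives $\dot a=-R_0Xa$ and $\dot b=-R_0Yb$. Hence
$$\begin{aligned}\dot X/X&=1-(1-2R_0)X-\tfrac12R_0v_0X(3X+Y),\\ \partial_\tau\log(1-v_0X)&=-v_0X\big[1+\tfrac12R_0(3X+Y)\big],\end{aligned}\tag{3.5}$$
and the same equations hold with $X$ and $Y$ exchanged.

Set $(\xi,\chi)=(X,Y)$ if $\lambda>0$, and $(\xi,\chi)=(v_0X,v_0Y)$ if $\lambda<0$. Then
$$\begin{gathered}\dot u_0=-\tfrac12(\xi+\chi),\qquad \dot\omega=\omega(P_1\xi+P_2\chi),\\ \dot\xi=\xi(1+P_3\xi+P_4\chi),\qquad \dot\chi=\chi(1+P_5\xi+P_6\chi).\end{gathered}\tag{3.6}$$
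The $P_i$ are polynomials in the bounded quantities $e^{u_0}/(1+e^{u_0})$, $v_0X$, $v_0Y$, and they depend only on the sign of $\lambda$. In particular
$$|\mathcal A[u_0]|\lesssim\xi(1+\xi).$$

The quantity that controls the accuracy of $u_0$ is
$$\Lambda=\frac{\omega}{1+\xi}.$$
By (3.6), the logarithms of $\xi,\omega,\Lambda,|g_0|$ have first derivatives $O(1+\xi)$ and second derivatives $O((1+\xi)^2)$. By (3.3),
$$\begin{aligned}\lambda>0:&\quad 2\Lambda\ge v_0\omega\ge\alpha,&&\omega\le p_0;\\ \lambda<0:&\quad 2\Lambda\ge\omega\ge p_0\ge\nu,&&\omega\le p_0+|\lambda| .\end{aligned}\tag{3.7}$$
For $\lambda<0$ we also have $\omega^2=p_0^2+q_0S_0+jt^2q_0v_0$, so that
$$p_0^2+q_0S_0\le\omega^2\le p_0^2+2q_0S_0.\tag{3.8}$$

**Lemma 2.** *Let $u=u_0+z$ be admissible. Then $F_u\ge\frac12e^{-2|z|}\omega^2$. Moreover,*
$$F_u\ge2e^{|z|}(\omega^2-R_0r_0^2)\quad(\lambda>0,\ z\le0),\qquad F_u\ge2p^2+e^{|z|}q_0S_0\quad(\lambda<0).\tag{3.9}$$
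*For complex $z$ with $|\operatorname{Re}z|\le L$ and $|\operatorname{Im}z|\le2$, one has $|F(u_0+z)|\le C_L\omega^2$.*

*Proof.* Let $\lambda>0$, and compare the two terms of (3.2) with their values at $z=0$. For $z\le0$, the ratio is at least $e^{|z|}$ for the first term and at least $e^{-2|z|}$ for the second.

For $z\ge0$ the second term increases. Since $jtR\le\lambda$ and $R^2-R_0^3\le3R^2v_0$,
$$\lambda^2-jt^2R_0^3\le(\lambda^2-jt^2R^2)+3jt^2R^2v_0\le\frac{3v_0}{v}(\lambda^2-jt^2R^3).$$
So the ratio for the first term is at least $\frac13e^{-2z}$.

Let $\lambda<0$. As $q^2S$ decreases in $q$, we have $qS\ge e^{|z|}q_0S_0$ for $z\le0$. For $z\ge0$, the last two terms of (3.2) add up to at least $e^zq_0S_0$. Now use (3.8).

For the last claim, let $|\operatorname{Re}z|\le L+1$ and $|\operatorname{Im}z|\le3$. Then $|R|,|v|,|g|$ are comparable to their values at $z=0$, and $X|R-R_0|\le C_L$. So (3.4) is $O(|g_0|\omega^2)$, and Cauchy's estimate applies to $F=2W_u/g$. ∎

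### 3.3 Matching of the two problems

Define
$$\Theta(\Lambda)=n^{-2}\big(\Lambda^2+M^{4/3}\Lambda^{2/3}\big).$$
We record some facts for the two choices of $t_c$.

If $t_c=0$, then $\hat K\ge2n$. In both problems $\xi\lesssim1$ and $|R_0|\lesssim v_0$, because $v_0\ge\alpha/\nu\ge c$ when $0<\lambda\le1/\delta$. Consequently $\hat K=\frac12(a+b)+tR_0\lesssim B$.

If $t_c>0$, then
$$\hat K^2\ge4n(n+\lambda),\qquad\hat\lambda^2=2\hat Kt_c,\qquad t_c\le\min(\lambda,\lambda^2/n).$$
Substituting $\lambda^2=R_0^2(a+t)(b+t)$ in $\hat K^2=K^2-\lambda^2$ gives
$$\hat K^2=\big(\tfrac12(a+b)+tR_0v_0\big)^2-R_0^2(ab+t^2v_0^2).$$
The first bracket equals $K-tR_0^2$. Therefore
$$\tfrac12(B-A)\le\hat K\le B,\qquad 0\le t_c/R_0^2-t\le\omega^2/\hat K.\tag{3.10}$$

**Lemma 3.** *One has $\hat\omega^2/\hat K^2\lesssim\Theta(\hat\Lambda)$ and $\min(1,\omega^2/\hat K^2)\lesssim\Theta(\Lambda)$.*

*Proof.* Each bound is clear when the corresponding $\xi$ is bounded, since $\hat K\ge2n$. So let $t_c>0$ and $\xi\ge2$, which forces $R_0\ge\frac12$.

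In problem III, (3.3) gives $\hat\lambda^2\gtrsim\hat\omega^2\hat\xi$. Hence
$$\hat\Lambda^2\gtrsim\frac{\hat\omega^6}{\hat\lambda^4}=\Big(\frac{\hat\omega^2}{\hat K^2}\Big)^3\frac{\hat K^4}{4t_c^2}\gtrsim\Big(\frac{\hat\omega^2}{\hat K^2}\Big)^3\frac{n^6}{M^4}.$$

In problem V put $\eta'=\min(1,\omega^2/\hat K^2)$. By (3.10), $\chi/\xi=A/B\gtrsim\eta'$. By (3.3), $\lambda^2\gtrsim\omega^2\xi(1+\eta'\xi)$. Since $\omega^2\ge4\eta'n(n+\lambda)$,
$$\Lambda^2\gtrsim\max\big(\omega^6/\lambda^4,\ \eta'\omega^4/\lambda^2\big)\gtrsim\eta'^3n^6/M^4 .\qquad∎$$

**Lemma 4.** *For each $L$ there is $\eta_0>0$ such that the following holds, with constants depending also on $L$. Suppose that $\min(\omega,\hat\omega)^2\le\eta_0\hat K^2$, and put $\eta=\hat\omega^2/\hat K^2$. Then*
$$|u_0-\hat u_0|+|\omega/\hat\omega-1|+|\xi/\hat\xi-1|+\chi/\xi\lesssim\eta,\qquad A\asymp\omega\sqrt\eta,$$
$$|\mathcal A[u_0]-\mathcal A[\hat u_0]|\lesssim\eta\,\xi(1+\xi),$$
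$$\big|\partial_z^i\big[F(u_0+z)-\hat F(\hat u_0+z)\big]\big|\lesssim\eta\omega^2\qquad(|z|\le L,\ i=0,1).$$
*If $t_c=0$, then also $|u_0-\hat u_0|\lesssim t^2v_0^2/\omega^2$.*

*Proof.* Mark with $*$ the data at the zero of the problem with the smaller $\omega$. Let $h=\omega_*^2/\hat K$. We claim that
$$tv_*\lesssim h,\qquad\text{and}\qquad 0\le t_c/R_*^2-t\le h\quad\text{if }t_c>0 .$$
For problem V this follows from $tv_0\le A=\omega^2/B$, $\hat K\lesssim B$ and (3.10). For problem III it follows from $\hat\omega^2=\hat r_0^2+2\hat Kt\hat v_0$ and $t_c/\hat R_0^2-t=\hat r_0^2/2\hat K$. For either choice of $t_c$ we deduce that $|t_c-tR_*|\lesssim h$.

The effective parameters were chosen so that
$$G-\hat G=t^2v^2-R^2(t_c/R^2-t)^2 .$$
Let $|\operatorname{Re}(u-u_*)|\le L+2$ and $|\operatorname{Im}u|\le2$. If $t_c>0$, then $|R_*^2/R^2-1|\lesssim v_*$, so $|t_c/R^2-t|\lesssim h$. If $t_c=0$, then $|F-\hat F|\lesssim t^2v_*^2$. In both cases
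$$|F-\hat F|\lesssim h^2=(\omega_*^2/\hat K^2)\,\omega_*^2 .$$

By (3.3), Lemma 2 and Cauchy's estimates, the other problem has a real zero within $C\sup|F-\hat F|/\omega_*^2$ of $u_*$, provided $\eta_0$ is small. This zero is admissible. In problem III it satisfies $p^2-r^2=s>0$. In problem V it satisfies $p^2=r^2+2t(K-tR)+t^2$, where $K-tR=\hat K+O(h)$ exceeds $r=O(\omega_*)$.

The bounds for $u_0$, $\omega$ and $F$ follow. Next,
$$A+B=2(K-tR_0+tv_0)=2\hat K(1+O(\eta)).$$
This gives the bounds for $A$, for $X+Y=t(A+B)/\omega^2$ and for $Y/X=\omega^2/B^2$. The bound for $\mathcal A$ then follows from (3.6). ∎

Let $I=\{\tau:\hat\omega^2<\eta_0\hat K^2\}$. This set is an interval, possibly empty, and it is bounded above. Indeed $\hat R_0$ is monotone in $t$, and $\hat\omega^2=\hat v_0\hat p_0^2+\hat R_0\hat r_0^2$ is a convex function of $\hat R_0$ for $\lambda>0$ and a monotone one for $\lambda<0$. By Lemmas 3 and 4,
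$$\eta\lesssim\Theta_1:=\min(1,\Theta(\Lambda))\ \text{ on }I,\qquad \Lambda,\hat\Lambda\ge cn\ \text{ outside }I.\tag{3.11}$$

### 3.4 Estimates for the solutions

We call $\nu\ge\delta/2$ the *regular case* and put $J=\mathbb R$ there. By (3.7), $\Lambda,\hat\Lambda\ge c$ on $J$. In the *exceptional case* $\nu<\delta/2$, Section 3.5 defines a half-line $J$ with the same property.

Let $u,\hat u$ correspond to $R_n,\hat R$, and put $z=u-u_0$, $\hat z=\hat u-\hat u_0$. For a small $\kappa=\kappa(\delta)\in(0,1)$ define
$$\zeta=\Big(\frac{\xi}{1+\xi}\Big)^\kappa,\qquad\varrho=\frac{\zeta}{\Lambda^2}.$$
Note that $\xi(1+\xi)\le\omega^2\varrho$.

**Lemma 5.** *Let $\mathcal L=2\partial_\tau^2+P\partial_\tau-Q$ on a subinterval of $J$, with $|P|\le C_1\omega$ and $Q\ge\omega^2/C_1$. If $\kappa$ is small in terms of $C_1$ and $\delta$, then each of $\varrho$ and $\Theta(\Lambda)\varrho$ is comparable to a function $Z>0$ with $\mathcal LZ\le-\frac12QZ$.*

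*Proof.* Both are comparable to positive combinations of functions $Z=\zeta(N^2+\Lambda^2)^{-\gamma}$, with $0\le\gamma\le1$ and $N$ a constant. By the derivative bounds after (3.6), and since $\Lambda\ge c$,
$$|\partial_\tau^i\log Z|\lesssim\Big(\kappa+\frac{\Lambda^2}{N^2+\Lambda^2}\Big)(1+\xi)^i\lesssim(\kappa+N^{-1})\,\omega^i\qquad(i=1,2).$$
Take $\kappa$ small and $N$ large. ∎

The constants $C_1$ and $L$ used below come from unweighted bounds that involve neither $\kappa$ nor the final choice of $\eta_0$.

**Proposition 1.** *The limit $\mathcal R$ exists, and $\hat E=\hat\nu^2/2+2\sigma(s)$. On $J$,*
$$|z|+|\dot z|/\omega\lesssim\varrho,\qquad|\hat z|+|\dot{\hat z}|/\hat\omega\lesssim\hat\varrho .$$

*Proof in the regular case* (valid for all $n\ge1$).

*Step 1: $z$ is bounded.* By Lemma 1, $u$ is admissible and $z\to0$ as $\tau\to\pm\infty$. At a positive maximum or a negative minimum of $z$, equation (3.1) gives
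$$|F(u)|\lesssim(1+\xi)^2=\omega^2/\Lambda^2.$$
Suppose that $|z|\ge1$ there. Then $|F(u)|\ge\omega^2/5$ by Lemma 2, so $\Lambda\lesssim1$. There are five cases.

- If $\lambda<0$ and $z>0$, then $e^z=p_0/p\le\omega/\nu\lesssim1$.
- If $\lambda<0$ and $z<0$, then $F_u\ge2p^2\ge2\nu^2e^{2|z|}$, and $\xi<1$.
- If $\lambda>0$ and $z<0$, then $\omega^2-R_0r_0^2\ge\omega^2v_0\max(1,\xi)\gtrsim(1+\xi)^2$ by (3.3) and (3.7). Apply (3.9).
- If $\lambda>0$, $z>0$ and $R_0\ge\frac12$, then $F_u\ge2Rr^2\ge\frac14r_0^2e^{2z}$, and $r_0\ge\frac12\alpha(1+\xi)$.
- If $\lambda>0$, $z>0$ and $R_0<\frac12$, then $\xi<2$ and $e^z\le p_0/r_0\le2\omega/\alpha\lesssim1$.

In the second, third and fourth cases, integration from $u_0$ to $u$ gives $|F(u)|\gtrsim(1+\xi)^2e^{|z|}$. So $|z|\lesssim1$ in all cases.

*Step 2: derivatives.* Suppose that $|z|\lesssim\varrho'$, where $\varrho'$ is either $1$ or $\varrho$. The function $\psi=\phi-\phi_0$ satisfies $|\psi|\lesssim|g_0|^{1/2}\varrho'$ and
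$$2|\ddot\psi|=\big||g|^{1/2}F(u)-|g_0|^{1/2}\mathcal A[u_0]\big|\lesssim|g_0|^{1/2}\omega^2\varrho' .$$
On $[\tau,\tau+c/\omega]$ all these weights vary by bounded factors. Taylor's formula gives $|\dot\psi|\lesssim|g_0|^{1/2}\omega\varrho'$, and hence $|\dot z|\lesssim\omega\varrho'$.

*Step 3: the weighted bound.* By (3.1), $\mathcal Lz=-\mathcal A[u_0]$, where
$$P=k(u)(\dot u+\dot u_0),\qquad Qz=F(u)-\big(k(u)-k(u_0)\big)\dot u_0^2 .$$
Step 2 with $\varrho'=1$ gives $|P|\lesssim\omega$. Since $k$ is decreasing, Lemma 2 gives $Q\gtrsim\omega^2$. Also $|\mathcal A[u_0]|\lesssim\omega^2\varrho$.

Let $Z\asymp\varrho$ be as in Lemma 5. For large $C$ we have $\mathcal L(\pm z-CZ)>0$, so $\pm z-CZ$ has no positive maximum. Thus $|z|\lesssim\varrho$, and Step 2 bounds $\dot z$.

*Step 4: the limit.* Fix the exponents and let $n\to\infty$ at fixed $s=2Kt$. Along subsequences, $u$ converges in $C^2_{\rm loc}$ to an admissible solution of problem III that obeys the stated bounds. In particular $\hat z\to0$ at both ends.

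There is only one such solution. At a positive maximum of the difference $u_1-u_2$ of two of them, we would have $\hat F(u_1)\le\hat F(u_2)$, which is impossible. So the whole sequence converges. The formula for $\hat E$ is the limit of (2.1), since $|R_n|\le|\lambda|/\nu$. ∎

### 3.5 The exceptional case

Here $\lambda<-\delta/2$, $t_c=0$ and $q=\sinh^2(\phi/2)$. Write $\nu_+=\max(\nu,0)$. The function $\hat\omega$ increases from $\nu_+<\frac12$ to $\infty$. Define $s_0$ by $\hat\omega(s_0)=1$, let $\tau_0$ be the corresponding time, and put $J=[\tau_0,\infty)$. For $n\ge n_0$, Lemma 4 applies on $s\le es_0$ with $\eta\lesssim n^{-2}$.

At $s_0$ we have $\hat q_0=|\lambda|/\hat p_0\ge\delta/2$ and $s_0\hat v_0\le1$. The relation $\hat p_0(\hat p_0-\nu)=\hat p_0\hat v_0(\hat p_0-\hat r_0)\le s\hat v_0$ gives $\hat p_0^2\le\nu_+^2+2s\hat v_0$. As $\hat\omega^2=\hat p_0^2+s\hat q_0$, it follows that $s_0\hat q_0(s_0)\asymp1$.

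By (3.6), $\partial_\tau\log(s\hat q_0)\in[\frac12,1]$. Hence
$$s\hat q_0\gtrsim\min\big(s/s_0,\sqrt{s/s_0}\big).\tag{3.12}$$
Since $q_0S_0$ is increasing, Lemma 4 also gives $\omega^2\ge q_0S_0\ge c$ for $\tau\ge\tau_0-1$. In particular $\Lambda,\hat\Lambda\ge c$ on $J$.

*Proof of Proposition 1 in the exceptional case.* By (3.9), $|F(u)|\gtrsim e^{|z|}-1$ for $\tau\ge\tau_0-1$. We use a Keller–Osserman argument with $\psi=\tanh(\tau-\tau_0+1)$.

At a positive maximum of $\pm z+2\log\psi$ we have $|\dot z|\lesssim\psi^{-1}$ and $\pm\ddot z\lesssim\psi^{-2}$. Then (3.1) gives $e^{|z|}\psi^2\lesssim1$. Since $z\to0$ at $+\infty$, we conclude that $|z|\lesssim1$ on $J$. Steps 2 and 3 now apply on $J$, because $\varrho(\tau_0)\asymp1$.

For $\tau\le\tau_0$ we use the following observation.

(∗) *Let $f\in C^2(-\infty,\tau_1)$, $\tau_1\le\infty$, satisfy $\ddot f>0$ wherever $f>0$. If $\lim_{\tau\to-\infty}\dot f\ge0$ and $\limsup_{\tau\to\tau_1}f\le0$, then $f\le0$.*

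Indeed, on a component of $\{f>0\}$ the derivative starts nonnegative and increases.

By Lemma 1, $W+\frac12\dot\phi^2=E_n\to\nu^2/2$ and $W\to\nu_+^2/2$ as $t\to0$. Since $\phi\to\infty$ when $\nu<0$, we get $\dot\phi\to\min(\nu,0)$.

The sign of $\ddot\phi$ is that of $\phi-\phi_0$, and $-\frac34\le\dot\phi_0\le0$ for $\tau\le\tau_0$. Apply (∗) on $(-\infty,\tau_0)$ to the two functions
$$\phi-\phi_0(\tau_0)-C-(1-\delta/4)(\tau_0-\tau),\qquad \min\big(\phi(\tau_0),\phi_0(\tau_0)\big)-\phi .$$
With $q_n=-R_n$, this gives
$$q_n\ge c,\qquad s(1+q_n)+sv_0\lesssim(s/s_0)^{\delta/4}\qquad(s\le s_0).\tag{3.13}$$
For $s\ge s_0$ we have $s(1+q_n)\lesssim s/s_0$, because $q_n\lesssim q_0$ and $q_0$ decreases.

Now regard the solutions $\phi_n$ as functions of $\log s$. They satisfy $\ddot\phi_n=V_n(\phi_n)$, where
$$V_n=\tfrac14(s-S)\sinh\phi+\frac{s^2}{32K^2}\sinh2\phi .$$
On the interval $\{S\ge0\}$, differentiation gives
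$$\partial_\phi V_n\ge\tfrac14(1+2q)(s+S)+\tfrac12(p^2+r^2)\ge\max\big(\tfrac14s\cosh\phi,\ \tfrac12s\hat q_0\big).$$
For the last bound we used $qS\ge s\hat q_0$ when $q\le\hat q_0$.

For $n'>n$, the difference $D=\phi_{n'}-\phi_n$ satisfies $\ddot D=QD-f$. Here $Q$ is a mean value of $\partial_\phi V_{n'}$, and $0\le f\le s^2\sinh(2\phi_n)/32K^2$. Also $\dot D\to0$ at $-\infty$ and $D\to0$ at $+\infty$. Applying (∗) to $-D$ gives $D\ge0$. Therefore $Q\ge\frac14s\cosh\phi_n$, and
$$f/Q\le s(1+q_n)/2K^2\lesssim n^{-2}(1+s/s_0).$$

By (3.12), for a large constant $N$ the function $Z=N+s/s_0$ satisfies $\ddot Z\le\frac12QZ$. Applying (∗) to $D-Cn^{-2}Z$ gives $D\lesssim n^{-2}(1+s/s_0)$.

So $\phi_n$ converges to an admissible solution of problem III, which inherits the bounds on $J$. Moreover
$$|\hat R/R_n-1|\lesssim n^{-2}\qquad(s\le s_0).\tag{3.14}$$
The formula for $\hat E$ follows from (2.1), with (3.13) providing the domination. ∎

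### 3.6 The difference of the solutions

Fix $L$ larger than the bounds for $|z|$ and $|\hat z|$ on $J$, and let $\eta_0$ be given by Lemma 4. We enlarge $n_0$ if necessary.

**Proposition 2.** *On $I\cap J$, the difference $d=z-\hat z$ satisfies $|d|+|\dot d|/\omega\lesssim\Theta_1\varrho$.*

*Proof.* Put $\tilde u=u_0+\hat z$, so that $d=u-\tilde u$. Then $\mathcal Ld=f:=F(\tilde u)-\mathcal A[\tilde u]$, where
$$P=k(u)(\dot u+\dot{\tilde u}),\qquad Qd=F(u)-F(\tilde u)-\big(k(u)-k(\tilde u)\big)\dot{\tilde u}^2 .$$
Consider a point between $u$ and $\tilde u$. Either it is at most $u$, and so is admissible for problem V, or its translate by $\hat u_0-u_0$ is at most $\hat u$, and so is admissible for problem III. By Lemmas 2 and 4, $F_u\asymp\omega^2$ at that point if $\eta_0$ is small. Thus $Q\asymp\omega^2$ and $|P|\lesssim\omega$.

Using the equation for $\hat u$, write
$$f=\big[F(u_0+\hat z)-\hat F(\hat u_0+\hat z)\big]-\big[\mathcal A[u_0+\hat z]-\mathcal A[\hat u_0+\hat z]\big].$$
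The first bracket vanishes at $\hat z=0$, so it is $O(\eta\omega^2\varrho)$ by Lemma 4. In the second bracket $\ddot{\hat z}$ cancels, and what remains is
$$O\big(\eta\,\xi(1+\xi)+\eta(\xi+\omega\varrho)^2\big)=O(\eta\omega^2\varrho).$$
By (3.11), $|f|\lesssim\omega^2\Theta\varrho$.

We next check the ends of $I\cap J$.

- At a finite endpoint of $I$ we have $\Theta\gtrsim1$, so $|d|\lesssim\Theta\varrho$ by Proposition 1.
- At $\tau_0$ the same bound follows from (3.14) and Lemma 4.
- At $-\infty$, in the regular case, $d\to0$.

Lemma 5 and the maximum principle give $|d|\lesssim\Theta\varrho$. The linear equation on $[\tau,\tau+c/\omega]$ then gives $|\dot d|\lesssim\omega\Theta\varrho$. If this interval leaves $I$, or if $\Theta\ge1$, the claim is already contained in Proposition 1. ∎

## 4. Proof of Theorem 1

The errors will be integrated against the measure on $J$ given by
$$d\mathfrak m=|g_0|(1+\xi)^2\zeta^2\,d\tau .$$

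**Lemma 6.** *In both problems, $|g_0|(1+\xi)\le2$ and $\mathfrak m\{\Lambda\le T\}\lesssim\log(2+T)$. If $T\ge4|\lambda|$, then*
$$\mathfrak m\{\Lambda\ge T\}\lesssim|\lambda|/T,\qquad |g_0|(1+\xi)\lesssim|\lambda|/T\ \text{ on }\{\Lambda\ge T\}.$$

*Proof.* The first bound follows from $v_0X<1$. By (3.6) there is $\xi_*>0$ such that $\dot\xi\ge\xi/2$ whenever $\xi\le\xi_*$. So the part of any set that lies in $\{\xi\le\xi_*\}$ has measure at most $C\sup|g_0|$, the supremum being taken over that set.

On $\{\xi\ge\xi_*\}$ we have $d\mathfrak m\lesssim|g_0|\xi^2d\tau$. If $\lambda>0$, then (3.5) gives $d\mathfrak m\lesssim-d\log(1-v_0X)$. By (3.3) and (3.7),
$$1\ge1-v_0X\ge r_0^2/\omega^2\ge\alpha^2/4\Lambda^2.$$
If $\lambda<0$, then $d\mathfrak m\lesssim|du_0|\le d\log(p_0^2+q_0S_0)$, and $c\le p_0^2+q_0S_0\le4\Lambda^2$ on $J$. This proves the logarithmic bound in both cases.

If $\Lambda\ge T\ge4|\lambda|$, then (3.7) gives $|g_0|\le|R_0|\le4|\lambda|/3T\le\frac13$. Hence $\xi\le\frac32$, and $d\mathfrak m\lesssim|dR_0|$ on $\{\xi\ge\xi_*\}$. The last two bounds follow, since $R_0$ is monotone. ∎

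Summing Lemma 6 over dyadic ranges of $\Lambda$ gives
$$\begin{gathered}\mathfrak m\{\Lambda\le n\}\lesssim\log(2+M),\qquad\int\Lambda^{-4/3}d\mathfrak m\lesssim1,\\ \int_{\Lambda\le n}\Lambda^2d\mathfrak m\lesssim M^2\log(2+M)+Mn,\qquad\int_{\Lambda\ge cn}\Lambda^{-1}d\mathfrak m\lesssim\varepsilon_n.\end{gathered}\tag{4.1}$$
The last integral is $O(|\lambda|/n^2)$ if $4|\lambda|\le cn$, and $O(n^{-1}\log(2+n))$ otherwise. Since
$$\Theta\Lambda^{-2}=n^{-2}(1+M^{4/3}\Lambda^{-4/3}),\qquad\Theta^{3/2}\Lambda^{-1}\lesssim n^{-3}(\Lambda^2+M^2),$$
and $M\le n$, we obtain
$$\int\big(\Theta_1\Lambda^{-2}+\Theta_1^{3/2}\Lambda^{-1}\big)d\mathfrak m\lesssim\varepsilon_n,\qquad\sup_J\Theta_1\Lambda^{-2}\lesssim\varepsilon_n.\tag{4.2}$$

Now define
$$\begin{aligned}\Delta_1&=\int_{-\infty}^{\log t}\big[(E_n-\tfrac12\nu^2-\mathcal E)-(\hat E-\tfrac12\hat\nu^2-\hat{\mathcal E})\big]d\tau,\\ \Delta_2&=\int_{-\infty}^{\log t}e^\tau\big[(R_n-R_0)-(\hat R-\hat R_0)\big]d\tau .\end{aligned}$$
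We have $\hat E-\frac12\hat\nu^2=2\sigma$ and $\int_0^t\hat R\,dt'=2\sigma/\hat K$. So (2.1) gives the exact formula
$$\log\frac{D_n(t)}{D_n(0)}=\log\mathcal T(s)-\frac{\sigma(s)}{\hat K}+\Phi(t)+\frac{\Delta_1-\Delta_2}2 .$$
It remains to prove that $\Delta_1$ and $\Delta_2$ are $O(\varepsilon_n)$.

**The contribution of $J$ to $\Delta_1$.** Expanding the energy about $u_0$ gives
$$E_n-\tfrac12\nu^2-\mathcal E=\mathcal S-\partial_\tau(g_0\dot u_0z),\tag{4.3}$$
where, with $g=g(u)$,
$$\begin{aligned}\mathcal S={}&\tfrac12\int_0^z(gF)(u_0+z')\,dz'+\tfrac12g_0\mathcal A[u_0]z\\&-\tfrac12\big(g-g_0-g_u(u_0)z\big)\dot u_0^2-(g-g_0)\dot u_0\dot z-\tfrac12g\dot z^2 .\end{aligned}$$
The same identity holds with hats.

By Proposition 1, each term of $\mathcal S$ is $O(|g_0|\omega^2\varrho^2)$. Hence $|\mathcal S|\,d\tau\lesssim\Lambda^{-2}d\mathfrak m$, and likewise for $\hat{\mathcal S}$. By (3.11) and (4.1), the integrals of $\mathcal S$ and $\hat{\mathcal S}$ over $J\setminus I$ are $O(\varepsilon_n)$.

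On $I\cap J$, replace the factors in each term of $\mathcal S$ by their hatted versions, one at a time. By Lemma 4 and Proposition 2, each replacement changes the term by $O(\Theta_1|g_0|\omega^2\varrho^2)$. Hence
$$|\mathcal S-\hat{\mathcal S}|\,d\tau\lesssim\Theta_1\Lambda^{-2}d\mathfrak m,$$
and (4.2) applies.

The total derivatives in (4.3) contribute the values of $g_0\dot u_0z-\hat g_0\dot{\hat u}_0\hat z$ at the ends of the range of integration. These are $O(\Theta_1\Lambda^{-2})$ on $I$ and $O(n^{-2})$ outside $I$. In the regular case they vanish at $-\infty$.

**The contribution of $J$ to $\Delta_2$.** In problem V, $t|dR/du|=|g_0|\xi A$ at $u_0$. Since $\xi\le(1+\xi)\zeta$,
$$t|R_n-R_0|\,d\tau\lesssim|g_0|\xi A\varrho\,d\tau\le\frac A\omega\,\Lambda^{-1}d\mathfrak m.\tag{4.4}$$
As $A\le\omega$, the integral of (4.4) over $J\setminus I$ is $O(\varepsilon_n)$.

On $I\cap J$ we have $A/\omega\lesssim\Theta_1^{1/2}$, and subtracting the hatted term gains a further factor $\Theta_1$ by Lemma 4 and Proposition 2. So this part is $O(\varepsilon_n)$ by (4.2).

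The hatted term on $J\setminus I$ can be integrated exactly, because
$$t(\hat R-\hat R_0)=\hat K^{-1}\partial_\tau\big(\hat E-\hat W(\hat R_0)\big).$$
The set $J\setminus I$ has at most two components. On it, Proposition 1, Lemma 3 and $\hat\Lambda\ge cn$ give
$$\frac{|\hat E-\hat W(\hat R_0)|}{\hat K}\lesssim\frac{|\hat g_0|(1+\hat\xi)^2}{\hat K}\lesssim|\hat g_0|(1+\hat\xi)\frac{\Theta(\hat\Lambda)^{1/2}}{\hat\Lambda}\lesssim\frac{|\hat g_0|(1+\hat\xi)}n .$$
By Lemma 6 this is $O(M/n^2)$. This finishes the regular case.

**The range $s\le s_0$ in the exceptional case.** Here $\hat\nu=\nu$. We show that each of
$$E_n-\hat E,\qquad t(R_n-\hat R),\qquad t(R_0-\hat R_0),\qquad\mathcal E-\hat{\mathcal E}$$
is $O(n^{-2}(s/s_0)^{\delta/4})$.

For the first two, this follows from (2.1), the formula for $\hat E$, (3.13) and (3.14). For the third, it follows from Lemma 4 and (3.13).

For the fourth, $W-\hat W=\frac12t^2Rv$. So (3.4) and the last bound of Lemma 4 give
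$$|W(R_0)-\hat W(\hat R_0)|\lesssim t^2|R_0|v_0.\tag{4.5}$$
The kinetic terms differ by $O(|g_0|\eta\xi^2)=O(sv_0/n^2)$. Now apply (3.13).

Integrating over $\tau\le\tau_0$ gives $O(n^{-2})$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2 and the corollaries

**Proof of Theorem 2.** On $I\cap J$, Lemma 4, Propositions 1 and 2, and (4.2) give
$$\big|\log(R_n/R_0)-\log(\hat R/\hat R_0)\big|\lesssim|d|+\eta|\hat z|\lesssim\Theta_1\Lambda^{-2}\lesssim\varepsilon_n .$$
On $J\setminus I$, both logarithms are $O(n^{-2})$ by (3.11) and Proposition 1. Outside $J$, use (3.14) and Lemma 4. This proves the formula for $R_n$, and the one for $\alpha_n$ follows from Lemma 1.

Finally, by Lemma 1,
$$-2\log\frac{\gamma_n(t)}{\gamma_n(0)}=\int_0^tR_n\,dt'=\frac{2\sigma(s)}{\hat K}+\int_0^t(R_0-\hat R_0)\,dt'+\Delta_2,$$
and $\Delta_2=O(\varepsilon_n)$ by Section 4. ∎

**Proof of Corollary 1.** Choose $\delta$ so that (1.2) holds and $t_c=0$. Since $\hat\omega^2\lesssim1+s$, every bounded range of $t$ lies in $I$ for large $n$. By Lemma 4 and the argument for (4.5), the bracket in the definition of $\Phi$ is
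$$O\big(t^2|R_0|v_0+|g_0|\eta\xi^2+t|R_0|\eta\big).$$
For $s\ge1$ we have $|R_0|\lesssim s^{-1/2}$ and $\eta\lesssim s/n^2$, so this is $O(s^{3/2}n^{-2})$. For $s\le1$ it is $O(s^{\delta/4}n^{-2})$. Hence $\Phi=-\lambda t/2+O((1+s^{3/2})n^{-2})$, and Theorem 1 gives the claim. ∎

**Proof of Corollary 2.** Take $\delta=\frac12$. This is the regular case, so Proposition 1 holds for all $n\ge1$, and $\Lambda\ge\theta/2$ by (3.7). By (2.1), (4.3) and (4.4), the error is at most
$$C\Big(\theta^{-2}+\int\Lambda^{-1}d\mathfrak m\Big).$$
By Lemma 6 this is $O(\theta^{-1}\log(2+\theta))$. ∎
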